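\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^n_+}
\newcommand{\dr}{\partial}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[A short proof of bi-Lipschitz stability]{A short proof of the stability of the $L^p$ Dirichlet problem under small bi-Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Feneuil, Li and Zhuge: if the $L^p$ Dirichlet problem for the Laplacian is solvable in a Lipschitz graph domain, then it is solvable, with the same $p\in(1,\infty)$, in the image of that domain under any bi-Lipschitz map close enough to the identity. An integration by parts compares the two harmonic measures at each scale, up to a small additive error. A stopping time argument then carries the reverse H\"older inequality from one Poisson kernel to the other. No adapted change of variables and no perturbation theorem for elliptic operators is needed.
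\end{abstract}

\maketitle

\noindent{\bf Keywords:} $L^p$ Dirichlet problem, Lipschitz domains, bi-Lipschitz perturbations, harmonic measure, reverse H\"older inequality.

\tableofcontents

\section{Introduction}

\subsection{Motivation and statement of the result}
We write $(D)_p$ for the Dirichlet problem for the Laplacian with data in $L^p$ (Definition~\ref{def.Dp}). By Dahlberg's theorem \cite{Dah77}, $(D)_p$ is solvable in every Lipschitz domain when $p\ge2$. For $p<2$ the answer depends on the shape of the domain, and not only on its Lipschitz constant: reentrant corners can be an obstruction, whereas convex corners never are. One is thus led to ask whether solvability for a given $p$ survives a small deformation of the domain. Feneuil, Li and Zhuge proved that it does.

\begin{theorem}[\cite{FLZ26}]\label{MainTh}
Let $n\ge2$, let $g:\R^{n-1}\to\R$ be $M$-Lipschitz, and set $\Omega_0:=\{(x,t):t>g(x)\}$. Suppose that $p\in(1,\infty)$ and that $(D)_p$ is solvable in $\Omega_0$. Let $C_p$ be the constant in the reverse H\"older inequality \eqref{RH}, with exponent $p'=p/(p-1)$, for the Poisson kernel of $\Omega_0$.

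Then there is $\epsilon_0=\epsilon_0(n,p,C_p,M)>0$ such that $(D)_p$ is solvable in $\Phi(\Omega_0)$ for every bi-Lipschitz map $\Phi:\R^n\to\R^n$ with $\|\nabla\Phi-I\|_\infty\le\epsilon_0$.
\end{theorem}

The purpose of this note is to give a simpler proof.

\begin{remark}\label{rm.const}
The proof also shows that the reverse H\"older constant of $\Phi(\Omega_0)$ is at most $C(n,M)\,C_p$. By localizing Theorem~\ref{MainTh}, the authors of \cite{FLZ26} obtain $(D)_p$ for all $p>1$ in a class of bounded domains containing the convex ones and the $C^1$ ones. We do not repeat that deduction.
\end{remark}

\subsection{Existing methods}
The usual flattening of a Lipschitz graph domain turns the Laplacian into an operator $-\diver A\nabla$ on $\Rp$ for which $t|\nabla A|^2\,dx\,dt$ is a Carleson measure \cite{KP01}. Flattening both $\Omega_0$ and $\Phi(\Omega_0)$ produces two such matrices, $A_0$ and $A_1$. Their Carleson norms may be large, so the small constant theory of \cite{DPP07} does not apply. Their difference need not vanish at the boundary, so the Carleson perturbation theory of \cite{Dah86a,FKP91,CHM19} does not apply either.

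For this reason, the proof in \cite{FLZ26} avoids the half-space. It builds a map from $\Omega_0$ onto $\Phi(\Omega_0)$ out of two moving frames attached to the gradient of the Green function. The pull-back of the Laplacian is then a small Carleson perturbation of an operator having the same Green function at infinity as $-\Delta$. That argument uses a lower bound for the gradient of the Green function, a Carleson estimate for its Hessian, Dorronsoro's theorem, and the perturbation theorem of \cite{CHM19}. The same map underlies the later work \cite{FL26} on the Poisson--Neumann problem. We use neither this map nor these four results.

\subsection{Main ideas of the proof}
We flatten both domains in the usual way. If $\|\nabla\Phi-I\|_\infty\le\epsilon$, then $A_1-A_0$ is $O(\epsilon)$, and the Carleson norm of $t|\nabla(A_1-A_0)|^2$ is $O(\epsilon^2)$. This is enough for a perturbation estimate in $L^2$, where the theory is always available. It leads to the inequality
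\begin{equation}\label{key}
\frac{\omega_1(E)}{\omega_1(Q)}\le K\Big(\frac{\omega_0(E)}{\omega_0(Q)}+\epsilon\Big)
\qquad\text{for all cubes $Q$ and Borel sets $E\subset Q$},
\end{equation}
where $\omega_0$ and $\omega_1$ are the two flattened harmonic measures with pole at infinity and $K=K(n,M)$. The exponent $p$ plays no role so far. We then observe that \eqref{key} alone transfers a reverse H\"older inequality from $\omega_0$ to $\omega_1$ with no loss in the exponent. It does not matter that $K$ is large, which is why crude cut-off estimates suffice in the proof of \eqref{key}.

The tools are borrowed, and only the way they are combined is ours. Expressing the difference of two elliptic measures through $\iint(A_1-A_0)\nabla G\cdot\nabla u$ is the starting point of \cite{Dah86a,FKP91}. We bound this integral with Dahlberg's bilinear estimate \cite{Dah86b}. Our Lemma~\ref{lemIBP}(i) is essentially the version in \cite[Theorem 2.1]{She13}, which follows \cite{DKPV97}; in \cite{KLS14,She13} it is applied in a similar way to commutators with the Dirichlet-to-Neumann map. Lemma~\ref{lemIBP}(ii) is the area integral estimate of \cite{Dah80}, proved as in \cite{KP01}. The stopping time argument of Section~\ref{S.stop} is a variant of the real variable method of Caffarelli--Peral \cite{CP98} and Shen \cite{She07}. All of these are proved below. Apart from textbook material, we quote only the classical facts in Sections~\ref{S.hm} and~\ref{S.real}.

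\section{Preliminaries}

\subsection{Notation and definitions}
\begin{itemize}
\item Points of $\R^n$ are written $(x,t)\in\R^{n-1}\times\R$, and $\Rp:=\{t>0\}$. Double integrals are taken over $\Rp$ with respect to $dx\,dt$, unless another domain is shown.
\item Cubes lie in $\R^{n-1}$ and have sides parallel to the axes. If $Q$ has side $\ell$, then $rQ$ is the concentric cube of side $r\ell$, and $T_Q:=Q\times(0,\ell)$.
\item We assume, as we may, that $M\ge1$. The constants in $\lesssim$ and $\approx$ depend only on $n$ and $M$.
\item In a domain $\Omega$, we write $\delta(X):=\dist(X,\dr\Omega)$ and $\Delta(\xi,r):=B(\xi,r)\cap\dr\Omega$. Surface measure is $\sigma$, and harmonic measure with pole at $X$ is $\omega^X$.
\end{itemize}

\begin{definition}\label{def.Dp}
The problem $(D)_p$ is solvable in $\Omega$ if there is $C$ such that, for all $f\in C_c^\infty(\R^n)$, the function $u_f(X):=\int f\,d\omega^X$ satisfies $\|Nu_f\|_{L^p(\sigma)}\le C\|f\|_{L^p(\sigma)}$. Here $Nu(\xi):=\sup\{|u(X)|:X\in\Omega,\ |X-\xi|<2\delta(X)\}$.
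\end{definition}

A weight $k$ on $\dr\Omega$ belongs to $RH_q$, with constant $C$, if
\begin{equation}\label{RH}
\Big(\fint_{\Delta(\xi,r)}k^q\,d\sigma\Big)^{1/q}\le C\fint_{\Delta(\xi,r)}k\,d\sigma\qquad\text{for all }\xi\in\dr\Omega,\ r>0.
\end{equation}
For weights on $\R^{n-1}$ we use the same definition with cubes and Lebesgue measure.

\subsection{Classical facts on harmonic measure and $(D)_p$}\label{S.hm}
Let $\Omega$ be the domain above the graph of a $(2M+1)$-Lipschitz function. Its Green function with pole at infinity, $\cG$, is positive and harmonic in $\Omega$, vanishes continuously on $\dr\Omega$, and is $W^{1,2}$ on bounded subsets of $\Omega$. Its harmonic measure with pole at infinity, $\omega$, is given by
\begin{equation}\label{Riesz0}
\int_{\dr\Omega}F\,d\omega=-\iint_\Omega\nabla\cG\cdot\nabla F\qquad\text{for }F\in C_c^\infty(\R^n).
\end{equation}
The pair $(\cG,\omega)$ is unique up to a positive factor \cite[Lemma 3.7, Corollary 3.2]{KT99}. We use the following facts.
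\begin{enumerate}[(a)]
\item The measure $\omega$ is doubling, and $\cG(X)\approx\delta(X)^{2-n}\,\omega(B(X,2\delta(X)))$.
\item If $E\subset\Delta(\xi,r)$ is Borel and $|X-\xi|\ge4r$, then $\omega^X(E)\lesssim\omega(E)/\omega(\Delta(\xi,r))$.
\item One has $d\omega=k\,d\sigma$, and the Poisson kernel $k$ is in $RH_2$ with constant $\lesssim1$.
\item $(D)_p$ is solvable in $\Omega$ if and only if $k\in RH_{p'}$.\footnote{In \cite{FLZ26}, $C_p$ is the reverse H\"older constant of the nontangential upper limit of $\cG/\delta$. That function is comparable to $k$ almost everywhere, by (a) and Lebesgue differentiation, so the two conventions give comparable constants.}
\end{enumerate}
Facts (a) and (b) are the Green function estimate and the change of pole formula of \cite{CFMS81,JK82}. Fact (c) is Dahlberg's theorem \cite{Dah77}, and (d) is \cite[Theorem 1.7.3]{Ken94}. These statements are scale invariant, and they pass to graph domains and to the pole at infinity by the boundary Harnack principle; see \cite[Section 3]{KT99}.

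\subsection{Two facts from real analysis}\label{S.real}
{\it Carleson's lemma} \cite[Chapter II]{Ste93}: if $\mu$ is a measure on $\Rp$ with $\mu(T_Q)\le C_\mu|Q|$ for all $Q$, then
\[
\iint|H|^2\,d\mu\le C(n)\,C_\mu\int_{\R^{n-1}}\sup_{|y-x|<t}|H(y,t)|^2\,dx .
\]
{\it Gehring's lemma} \cite{Geh73}: a weight in $RH_q$ on $\R^{n-1}$, $q>1$, is in $RH_r$ for some $r>q$. Both $r$ and the new constant depend only on $n$, $q$ and the $RH_q$ constant.

\section{Comparison of the two harmonic measures}

Throughout this section, $\|\nabla\Phi-I\|_\infty\le\epsilon$, where $0<\epsilon\le\epsilon_1$ and $\epsilon_1=\epsilon_1(n,M)\le1$ is small enough for the next lemma. We set $\Omega_1:=\Phi(\Omega_0)$.

\subsection{Flattening the two domains}\label{S.flat}
We use the standard Ne\v{c}as--Kenig--Stein map (see \cite{Dah86b,KP01}) for $\Omega_0$, and add to it a mollification of the displacement of the boundary.

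\begin{lemma}\label{lemflat}
The domain $\Omega_1$ lies above the graph of a $(2M+1)$-Lipschitz function. There are bi-Lipschitz maps $\rho_0,\rho_1$ of $\R^n$, with constants $\lesssim1$, which are smooth in $\Rp$ and satisfy $\rho_i(\Rp)=\Omega_i$. Moreover, in $\Rp$,
\begin{equation}\label{rhobounds}
|\nabla(\rho_1-\rho_0)|\lesssim\epsilon,\qquad|\nabla^2\rho_0|\le m,\qquad|\nabla^2(\rho_1-\rho_0)|\le\epsilon m,
\end{equation}
where the function $m$ satisfies $\iint_{T_Q}t\,m^2\lesssim|Q|$ for every cube $Q$.
\end{lemma}

\begin{proof}
Write $\Gamma(x):=(x,g(x))$. Consider first any map $\Psi$ of $\R^n$ such that $\Psi-\mathrm{id}$ is $\lambda$-Lipschitz, with $\lambda<1/(2M+2)$. By the contraction principle, $\Psi$ is a bi-Lipschitz homeomorphism of $\R^n$. Since $\Psi\circ\Gamma-\Gamma$ is $\frac12$-Lipschitz, the horizontal part of $\Psi\circ\Gamma$ is a bijection of $\R^{n-1}$ with $2$-Lipschitz inverse, and the vertical part is $(M+\frac12)$-Lipschitz. Hence $\Psi(\dr\Omega_0)$ is a $(2M+1)$-Lipschitz graph, and $\Psi(\Omega_0)$ is one of its two sides. It is the upper side, because $\Psi(\Gamma(0)+e_n)-\Psi(\Gamma(0))$ is within $\lambda$ of $e_n$ and $1-\lambda>(2M+1)\lambda$. Taking $\Psi=\Phi$ gives the first assertion.

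Fix $\eta\in C_c^\infty(\R^{n-1})$ with $\eta\ge0$, $\int\eta=1$ and support in $\{|z|\le1/(2M)\}$. For a Lipschitz function $\zeta$ and $(x,t)\in\R^n$, let $\cP\zeta(x,t):=\int\zeta(x+tz)\eta(z)\,dz$. The displacement $h:=\Phi\circ\Gamma-\Gamma$ satisfies $\|\nabla h\|_\infty\lesssim\epsilon$. Define
\[
\rho_0(x,t):=\big(x,\,t+\cP g(x,t)\big),\qquad\rho_1:=\rho_0+\cP h .
\]
As $|\dr_t\cP g|\le\frac12$ and $|\nabla_x\cP g|\le M$, the map $\rho_0$ is bi-Lipschitz and sends $\Rp$ onto $\Omega_0$. As $|\nabla\cP h|\lesssim\epsilon$, the first paragraph applies to $\Psi:=\rho_1\circ\rho_0^{-1}$. This map agrees with $\Phi$ on $\dr\Omega_0$, so $\rho_1(\Rp)=\Psi(\Omega_0)=\Omega_1$.

Each first derivative of $\cP\zeta$ is a sum of terms $\int\dr_j\zeta(x+tz)\phi(z)\,dz$ with $\phi\in C_c^\infty$. So each entry of $t\nabla^2\cP\zeta$ is a sum of convolutions $\psi_t*\dr_j\zeta$, where $\psi_t=t^{1-n}\psi(\cdot/t)$, $\psi\in C_c^\infty(B(0,1))$ and $\int\psi=0$. On $T_Q$ these involve only the values of $\nabla\zeta$ on $3Q$, and Plancherel's theorem gives
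\[
\iint_{T_Q}t\,|\nabla^2\cP\zeta|^2\lesssim\int_{3Q}|\nabla\zeta|^2\,dx\lesssim\|\nabla\zeta\|_\infty^2|Q| .
\]
We may therefore take $m:=|\nabla^2\cP g|+\epsilon^{-1}|\nabla^2\cP h|$.
\end{proof}

Let $J_i$ be the Jacobian matrix of $\rho_i$, and set
\[
A_i:=|\det J_i|\,J_i^{-1}J_i^{-T},\qquad L_i:=-\diver A_i\nabla .
\]
Then $U$ is harmonic in $\Omega_i$ exactly when $L_i(U\circ\rho_i)=0$ in $\Rp$. The matrices $A_i$ are symmetric and uniformly elliptic. They are given by the same smooth function of $J_i$, and $J_i$ ranges over a fixed compact set of invertible matrices. So \eqref{rhobounds} and the chain rule yield
\begin{equation}\label{Abounds}
|\nabla A_i|\lesssim m,\qquad|A_1-A_0|\lesssim\epsilon,\qquad|\nabla(A_1-A_0)|\lesssim\epsilon m .
\end{equation}
Since $\dist(\rho_i(x,t),\dr\Omega_i)\approx t$, the gradient estimate for positive harmonic functions becomes
\begin{equation}\label{grad}
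|\nabla w|\lesssim w/t\qquad\text{whenever }w\ge0\text{ and }L_iw=0\text{ in }\Rp .
\end{equation}

Let $\cG_i$ be the Green function of $\Omega_i$ with pole at infinity, and let $G_i:=\cG_i\circ\rho_i$. Let $\omega_i$ and $\omega_i^Y$ be the harmonic measures of $\Omega_i$ with poles at infinity and at $\rho_i(Y)$, pulled back to $\R^{n-1}$ by $\rho_i(\cdot,0)$. The facts of Section~\ref{S.hm} now read as follows. The measure $\omega_i=k_i\,dx$ is doubling, and $k_i\in RH_2$ with constant $\lesssim1$. The weight $k_i$ is in $RH_q$ if and only if the Poisson kernel of $\Omega_i$ is, with comparable constants. Furthermore,
\begin{gather}
G_i(y,t)\approx t^{2-n}\,\omega_i(B(y,t)),\label{CFMS}\\
\omega_i^Y(E)\lesssim\omega_i(E)/\omega_i(Q)\qquad\text{for Borel }E\subset Q\text{ and }Y\in\Rp\setminus T_{2Q},\label{pole}\\
\int_{\R^{n-1}}F(x,0)\,d\omega_i(x)=-\iint A_i\nabla G_i\cdot\nabla F.\label{Riesz}
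\end{gather}
For \eqref{pole}, cut $Q$ into boundedly many subcubes small enough for (b) to apply, and use doubling. Formula \eqref{Riesz} holds for all $F\in C(\overline{\Rp})\cap W^{1,2}(\Rp)$ with bounded support: extend $F$ evenly, mollify $F\circ\rho_i^{-1}$, and use \eqref{Riesz0}.

\subsection{Integration by parts}
Let $Q_0$ be the unit cube centered at the origin, and write $T_r:=T_{rQ_0}$. For a function $H$ on $\Rp$, set
\[
H^*(x):=\sup\{|H(y,t)|:(y,t)\in T_4,\ |y-x|<t\},
\]
with $H^*(x)=0$ if there is no such point. Thus $H^*$ vanishes outside $12Q_0$. Carleson's lemma gives
\begin{equation}\label{Carl}
\iint_{T_4}t\,(1+m)^2|H|^2\lesssim\|H^*\|_2^2 .
\end{equation}

\begin{lemma}\label{lemIBP}
Let $A=(a_{jl})$ be $A_0$ or $A_1$, and suppose that $\diver A\nabla u=0$ in $\Rp$.
\begin{enumerate}[(i)]
\item If $v$ is a smooth vector field on $\Rp$ with bounded support and $v\cdot\nabla u$ is integrable, then
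\[
\Big|\iint v\cdot\nabla u\Big|\lesssim\iint t\,|\nabla u|\,\big(|\nabla v|+m|v|\big).
\]
\item We have $\displaystyle\iint_{T_3}t\,|\nabla u|^2\lesssim\|u^*\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$ and let $\tau:=\max(t-s,0)$. If $w$ and $U$ are smooth in $\Rp$ and $w$ has bounded support, then
\begin{align}
\iint_{t>s}w\,\dr_jU&=\iint\tau\,(\dr_jw\,\dr_tU-\dr_tw\,\dr_jU)\qquad\text{for }j<n,\label{tang}\\
\iint_{t>s}w\,(A\nabla u)_n&=-\iint\tau\,A\nabla u\cdot\nabla w .\label{conormal}
\end{align}
To get \eqref{tang}, insert the factor $\dr_t\tau$ and integrate by parts in $t$, then in $x_j$. To get \eqref{conormal}, test the equation for $u$ with $\tau w$.

(i) Put $w_n:=v_n/a_{nn}$, and $w_j:=v_j-a_{nj}w_n$ for $j<n$. Then
\[
v\cdot\nabla u=w_n(A\nabla u)_n+\sum_{j<n}w_j\,\dr_ju,
\]
and $|\nabla w_j|\lesssim|\nabla v|+m|v|$ for all $j\le n$. Apply \eqref{conormal} and \eqref{tang}, and let $s\to0$.

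(ii) Fix $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$, $\chi=1$ on $T_3$ and $\chi=0$ on $\Rp\setminus T_4$. Let $b:=\chi^2/a_{nn}$ and $S^2:=\iint\tau\chi^2|\nabla u|^2$, which is finite. By \eqref{conormal} with $w=bu$,
\begin{align*}
S^2&\approx\iint\tau\,b\,A\nabla u\cdot\nabla u\\
&=-\iint\tau\,u\,A\nabla u\cdot\nabla b-\frac12\sum_{j<n}\iint_{t>s}b\,a_{nj}\,\dr_j(u^2)-\frac12\iint_{t>s}\chi^2\,\dr_t(u^2).
\end{align*}
Apply \eqref{tang} to the middle term. Since $|\nabla b|+|\nabla(ba_{nj})|\lesssim\chi(1+m)$, the first two terms are bounded by a constant times
\[
\iint\tau\chi(1+m)|u||\nabla u|\lesssim S\,\|u^*\|_2,
\]
where we used the Cauchy--Schwarz inequality and \eqref{Carl}. The last term equals
\[
\frac12\int_{\R^{n-1}}(\chi u)^2(x,s)\,dx+\iint_{t>s}u^2\chi\,\dr_t\chi\lesssim\|u^*\|_2^2 .
\]
Hence $S\lesssim\|u^*\|_2$, and we let $s\to0$.
\end{proof}

\subsection{The comparison estimate}

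\begin{proposition}\label{propkey}
Inequality \eqref{key} holds with a constant $K=K(n,M)\ge1$.
\end{proposition}

\begin{proof}
The estimates of Section~\ref{S.flat} are invariant under dilations and under translations in $x$. So we may assume that $Q=Q_0$, and normalize the Green functions so that $\omega_0(Q_0)=\omega_1(Q_0)=1$. Both measures are absolutely continuous. By dominated convergence, it is then enough to prove that
\begin{equation}\label{goal}
\int f\,d\omega_1\lesssim\int f\,d\omega_0+\epsilon
\end{equation}
for smooth $f$ supported in $Q_0$ with $0\le f\le1$. Let $u(Y):=\int f\,d\omega_0^Y$. Then $L_0u=0$, $0\le u\le1$, and $\|u^*\|_2\lesssim1$. As $f$ is Lipschitz, $u$ belongs to $C(\overline{\Rp})\cap W^{1,2}(T_4)$ and has boundary values $f$.

\smallskip
\noindent{\bf Step 1: The size of the Green function.}
Write $G:=G_1$ and $H:=(\nabla\cG_1)\circ\rho_1$, so that $\nabla G=J_1^TH$. Derivatives of harmonic functions are harmonic, so each component of $H$ solves $L_1H=0$. By \eqref{grad}, $|H|\lesssim G/t$. By \eqref{CFMS}, $(G/t)^*$ is bounded by a constant times the Hardy--Littlewood maximal function of $k_1\mathbf 1_{12Q_0}$. Since $k_1\in RH_2$ and $\omega_1$ is doubling,
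\begin{equation}\label{Gsize}
\|H^*\|_2\lesssim\|(G/t)^*\|_2\lesssim\|k_1\|_{L^2(12Q_0)}\lesssim1 .
\end{equation}

\smallskip
\noindent{\bf Step 2: Green's formula.}
Fix $\varphi\in C_c^\infty(\R^n)$ with $\varphi=1$ on $T_2$ and $\varphi=0$ on $\Rp\setminus T_3$. We use \eqref{Riesz} with $F=\varphi u$, and we test $L_0u=0$ with $\varphi G\in W_0^{1,2}(T_4)$. This gives
\[
\int f\,d\omega_1=-\iint A_1\nabla G\cdot\nabla(\varphi u),\qquad 0=\iint A_0\nabla u\cdot\nabla(\varphi G).
\]
Adding these identities and using the symmetry of $A_0$, we find
\[
\int f\,d\omega_1=\underbrace{\iint\big(G\,A_0\nabla u-u\,A_1\nabla G\big)\cdot\nabla\varphi}_{=:I_1}-\underbrace{\iint\varphi\,(A_1-A_0)\nabla G\cdot\nabla u}_{=:I_2}.
\]

\smallskip
\noindent{\bf Step 3: The two terms.}
The integrand of $I_1$ vanishes outside $T_3\setminus T_2$. On that set it is $\lesssim uG/t$ by \eqref{grad}, and $u\lesssim\int f\,d\omega_0$ by \eqref{pole}. As $\iint_{T_3}G/t\lesssim1$ by \eqref{Gsize}, we obtain $|I_1|\lesssim\int f\,d\omega_0$.

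Next, $I_2=\iint v\cdot\nabla u$ with $v:=\varphi\,(A_1-A_0)J_1^TH$. By \eqref{rhobounds} and \eqref{Abounds},
\[
|\nabla v|+m|v|\lesssim\epsilon\,\big(|\nabla H|+(1+m)|H|\big),
\]
and $v$ vanishes outside $T_3$. Lemma~\ref{lemIBP}(i) and the Cauchy--Schwarz inequality give
\[
|I_2|\lesssim\epsilon\,\Big(\iint_{T_3}t\,|\nabla u|^2\Big)^{1/2}\Big(\iint_{T_3}t\,|\nabla H|^2+t\,(1+m)^2|H|^2\Big)^{1/2}.
\]
Apply Lemma~\ref{lemIBP}(ii) to $u$ and to the components of $H$, and then use \eqref{Carl} and \eqref{Gsize}. We get $|I_2|\lesssim\epsilon\,\|u^*\|_2\|H^*\|_2\lesssim\epsilon$, and \eqref{goal} follows.
\end{proof}

\section{Proof of the main theorem}

\subsection{A stopping time argument}\label{S.stop}
The next lemma is a statement about weights only.

\begin{lemma}\label{lemstop}
Let $\omega_0=k_0\,dx$ and $\omega_1=k_1\,dx$ be measures on $\R^{n-1}$ that are finite and positive on cubes. Let $q\in(1,\infty)$ and $K\ge1$. Assume that $k_0\in RH_q$ with constant $C_0$, and that $\omega_0(3R)\le D\,\omega_0(R)$ for all cubes $R$. There is $\epsilon_2=\epsilon_2(n,q,C_0,D,K)>0$ such that, if \eqref{key} holds with $\epsilon\le\epsilon_2$, then $k_1\in RH_q$ with constant $4KC_0$.
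\end{lemma}

\begin{proof}
Set $\alpha(Q):=|Q|^{1-q}\omega_1(Q)^q$ and $C_1:=(2KC_0)^q$. It suffices to show that $\int_Qk_1^q\,dx\le2C_1\alpha(Q)$ for every cube $Q$.

\smallskip
\noindent{\bf Step 1: One generation.}
We claim that every cube $Q$ contains a family $\cF(Q)$ of disjoint subcubes, with union $E$, such that
\begin{equation}\label{onestep}
\int_{Q\setminus E}k_1^q\,dx\le C_1\,\alpha(Q)\qquad\text{and}\qquad\sum_{R\in\cF(Q)}\alpha(R)\le\frac12\,\alpha(Q).
\end{equation}
After a dilation and multiplication of the measures by constants, we may assume that $|Q|=\omega_0(Q)=\omega_1(Q)=1$. Then $\alpha(Q)=1$. Let $\cF(Q)$ consist of the maximal dyadic subcubes $R$ of $Q$ with $\omega_1(R)>2K\omega_0(R)$. By Lebesgue differentiation, $k_1\le2Kk_0$ almost everywhere on $Q\setminus E$, which gives the first bound in \eqref{onestep}.

By the stopping condition and \eqref{key},
\[
2K\omega_0(E)\le\omega_1(E)\le K\omega_0(E)+K\epsilon,\qquad\text{so that}\qquad\omega_0(E)\le\epsilon .
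\]
The cube $Q$ itself is not selected. Each $R\in\cF(Q)$ therefore has a parent $\widehat R\subset Q$, and maximality gives $\omega_1(R)\le\omega_1(\widehat R)\le2K\omega_0(\widehat R)\le2KD\,\omega_0(R)$. By Jensen's inequality, $\alpha(R)\le(2KD)^q\int_Rk_0^q\,dx$. Let $r>q$ be given by Gehring's lemma, and define $\theta\in(0,1)$ by $q=\theta+(1-\theta)r$. H\"older's inequality yields
\[
\sum_{R\in\cF(Q)}\alpha(R)\le(2KD)^q\int_Ek_0^q\,dx\le(2KD)^q\,\omega_0(E)^\theta\Big(\int_Qk_0^r\,dx\Big)^{1-\theta}\le C\epsilon^\theta .
\]
Here $C$ and $\theta$ depend only on $n,q,C_0,D,K$. We choose $\epsilon_2$ so that $C\epsilon_2^\theta\le\frac12$, and the claim follows.

\smallskip
\noindent{\bf Step 2: Iteration.}
Let $\cF_0:=\{Q\}$ and $\cF_{j+1}:=\bigcup_{R\in\cF_j}\cF(R)$, and let $E_j$ be the union of the cubes in $\cF_j$. By \eqref{onestep},
\[
\sum_{R\in\cF_j}\alpha(R)\le2^{-j}\alpha(Q)\qquad\text{and}\qquad\int_{E_j\setminus E_{j+1}}k_1^q\,dx\le2^{-j}C_1\,\alpha(Q).
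\]
By H\"older's inequality,
\[
\omega_1(E_j)=\sum_{R\in\cF_j}\alpha(R)^{1/q}|R|^{1/q'}\le\big(2^{-j}\alpha(Q)\big)^{1/q}|Q|^{1/q'}\longrightarrow0 ,
\]
so $k_1=0$ almost everywhere on $\bigcap_jE_j$. Summing over $j$ gives $\int_Qk_1^q\,dx\le2C_1\alpha(Q)$.
\end{proof}

\subsection{Proof of Theorem \ref{MainTh}}
Let $\epsilon_1$ be as in Lemma~\ref{lemflat}, and let $K$ be as in Proposition~\ref{propkey}. By Section~\ref{S.flat}, the measure $\omega_0$ is doubling with a constant $D=D(n,M)$, and the hypothesis on $\Omega_0$ gives $k_0\in RH_{p'}$ with constant $C_0=C(n,M)\,C_p$. Set
\[
\epsilon_0:=\min\{\epsilon_1,\ \epsilon_2(n,p',C_0,D,K)\},
\]
which depends only on $n$, $p$, $C_p$ and $M$.

Suppose that $\|\nabla\Phi-I\|_\infty\le\epsilon_0$. Proposition~\ref{propkey} gives \eqref{key} with $\epsilon=\epsilon_0$, and Lemma~\ref{lemstop} then gives $k_1\in RH_{p'}$ with constant $4KC_0$. Hence the Poisson kernel of the Lipschitz graph domain $\Omega_1=\Phi(\Omega_0)$ is in $RH_{p'}$, with constant $\lesssim C_p$. By fact (d), $(D)_p$ is solvable in $\Omega_1$. This proves Theorem~\ref{MainTh} and the bound stated in Remark~\ref{rm.const}. \qed

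\end{document}
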